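\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemmaagain}{Lemma 1}
\newtheorem*{theoremagain}{Theorem 1}

\begin{document}

\title{Unique stable matchings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the following result of \citet{GNY}.
\begin{theorem*}
For a one-to-one two-sided matching market $P$ with normal form $P^*$, these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ has exactly one stable matching.
\item The preferences in $P^*$ contain no cycle.
\item Each preference list in $P^*$ has exactly one entry.
\end{enumerate}
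\end{theorem*}
\noindent
First choices in $P^*$ form a permutation of the participants, and each condition says that this permutation is its own inverse. The proof uses one lemma and no outside results, not even the existence of a stable matching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every market in the model of \citet{GS} has a stable matching, and many have several. Restrictions on preferences that rule out multiplicity were found by \citet{Eeckhout}, \citet{Clark} and \citet{RMT}, among others. \citet{GNY}, henceforth GNY, obtained an exact criterion. They prune the preference lists by the \emph{iterated deletion of unattractive alternatives} (IDUA) and call the outcome the \emph{normal form}.\footnote{They trace this submarket to \citet{IL} and \citet{BR}.} The stable matching is unique precisely when the normal form is acyclic, and precisely when all of its lists are singletons. This paper is about the following question:
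\begin{quote}
\emph{Why should these three conditions be the same?}
\end{quote}

Send each participant $x$ to their first choice $\tau(x)$ in the normal form. Deletion has stopped, so $x$ is the last choice of $\tau(x)$, and $\tau$ is therefore a permutation. If $\tau$ only swaps partners, then everybody's first choice is also their last, and all three conditions hold. Otherwise $\tau$ has a longer orbit. That orbit is a preference cycle, and along it the workers' first choices and the firms' first choices give different stable matchings. So all three conditions fail.

The proof in GNY is set in the matching digraph of \citet{Maffray}. It uses the Gale--Shapley existence theorem, four lemmas and a longest-path argument. One of the lemmas shows that the order of deletion is irrelevant. It is needed because IDUA deletes in simultaneous rounds, while their proofs pivot on one pair at a time. A second route is through the reduced lists produced by deferred acceptance \citep[Section 1.2]{GI}. There one needs the algorithm and the optimality of its output, an identification of its lists with the normal form, and a lemma that extracts a cycle from two stable matchings \citep[for example][]{Ciupan}.

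Our proof makes two savings. First, we justify each deletion by a pair that cannot itself be deleted in that round. This handles a whole round at once, so order independence is not needed. Second, a single case distinction on $\tau$ settles all three conditions together, and the cycle is read off from $\tau$ with no search. Existence and order independence then come out as consequences.

The ingredients are not new, and our contribution is the shorter route through them. \citet{BR} showed that deletion preserves stable matchings and that each side's first choices in the normal form are stable. Both facts are reproved in GNY; see also \citet[Section 1.2]{FFK}, who note that such pruning proves existence. The relation between first and last choices is familiar from the first phase of the roommates algorithm of \citet{Irving}, and describing such a structure by a permutation goes back to \citet{Tan}. We prove everything that we use.

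Section~\ref{sec:normal} sets up the model and states the lemma. Section~\ref{sec:result} states the theorem, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the whole proof. Appendix~\ref{app:many}, which that proof does not use, carries the argument over to many-to-many markets.

\section{Matching problems and the normal form}\label{sec:normal}

Section~\ref{subsec:model} describes the market, Section~\ref{subsec:unattractive} the deletion rule, and Section~\ref{subsec:idua} its iteration.

\subsection{Matching problems}\label{subsec:model}

Deletion produces incomplete lists, so we allow them from the start.

\begin{definition}
An \emph{instance} $P$ consists of finite disjoint sets $W$ of workers and $F$ of firms, a set $E$ of worker--firm pairs, and for each participant $x$ a strict ranking $\succ_x$ of the \emph{list} $\{y : xy\in E\}$. The instance is \emph{standard} if $|W|=|F|$ and $E$ contains every worker--firm pair.
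\end{definition}

Pairs are unordered, so $y$ is on the list of $x$ exactly when $x$ is on the list of $y$. A \emph{matching} is a set $\mu\subseteq E$ of disjoint pairs. We write $\mu(x)$ for the partner of $x$. If there is none, then $\mu(x)=\emptyset$, which $x$ ranks below every entry of its list.

\begin{definition}
A pair $xy\in E$ \emph{blocks} $\mu$ if $y\succ_x\mu(x)$ and $x\succ_y\mu(y)$. A matching is \emph{stable} if no pair blocks it.
\end{definition}

GNY state their theorem for standard instances and require matchings to cover everybody. This gives the same stable matchings as our definition. Indeed, a matching in a standard instance that misses someone misses both a worker and a firm, and these two block it.

\subsection{Unattractive alternatives}\label{subsec:unattractive}

Call $z$ a \emph{suitor} of $x$ if $x$ is first on the list of $z$.

\begin{definition}
An entry $y$ on the list of $x$ is \emph{unattractive to} $x$ if $x$ has a suitor $z$ with $z\succ_x y$. A pair is \emph{unattractive} if one of its members is unattractive to the other.
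\end{definition}

To \emph{delete} a pair is to remove it from $E$, keeping the order of the remaining entries on every list.

\begin{lemma}\label{lem:delete}
Deleting any set of unattractive pairs from an instance leaves its set of stable matchings unchanged.
\end{lemma}

\subsection{IDUA and the normal form}\label{subsec:idua}

\begin{definition}
A round of IDUA deletes all pairs that are unattractive in the current instance. Rounds are repeated until no pair is unattractive. The final instance is the \emph{normal form} $P^*$, and its set of pairs is $E^*$.
\end{definition}

This is Definition 5 of GNY. The procedure ends because $E$ is finite. By Lemma~\ref{lem:delete}, applied to each round, $P$ and $P^*$ have the same stable matchings. Our arguments apply unchanged if each round deletes only some of the unattractive pairs.

\begin{example}\label{ex:main}
Take the following lists, written with the best entry first.
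\[
\begin{array}{ll@{\qquad\qquad}ll}
w_1: & f_1,\ f_2,\ f_3 & f_1: & w_2,\ w_1,\ w_3\\
w_2: & f_2,\ f_1,\ f_3 & f_2: & w_1,\ w_2,\ w_3\\
w_3: & f_1,\ f_3,\ f_2 & f_3: & w_1,\ w_3,\ w_2
\end{array}
\]
The first round deletes $w_3f_1$, $w_3f_2$, $w_1f_3$ and $w_2f_3$, and IDUA then stops. First choices in the normal form run
\[
w_1\to f_1\to w_2\to f_2\to w_1 \qquad\text{and}\qquad w_3\to f_3\to w_3 .
\]
\end{example}

\section{Characterising uniqueness}\label{sec:result}

GNY use the following notion of a cycle, which they take from \citet{Chung}.

\begin{definition}
A \emph{cycle} is a circular sequence of at least three distinct participants, each of whom lists both neighbours and prefers its successor to its predecessor. An instance with no cycle is \emph{acyclic}.
\end{definition}

Workers and firms alternate along a cycle. It can therefore be written $f_1,w_1,\dots,f_k,w_k$ with $k\ge2$, as in Definition 6 of GNY.

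\begin{theorem}[\citealp{GNY}]\label{thm:main}
For a standard instance $P$, these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ has exactly one stable matching.
\item $P^*$ is acyclic.
\item Each list in $P^*$ has exactly one entry.
\end{enumerate}
The same holds for an arbitrary instance, with ``at most one entry'' in (c).\footnote{GNY mention this extension without proof. They also give a digraph form of the theorem, which our proof covers. In Case 1 of the proof the digraph of $P^*$ has no arcs, and in Case 2 the consecutive pairs along the orbit form a directed cycle.}
\end{theorem}

In Example~\ref{ex:main} all three conditions fail. The orbit $w_1,f_1,w_2,f_2$ is a cycle. Its alternate pairs, together with $w_3f_3$, give the stable matchings $\{w_1f_1,w_2f_2,w_3f_3\}$ and $\{w_1f_2,w_2f_1,w_3f_3\}$.

Now change the list of $f_1$ to $w_2,w_3,w_1$. The same cycle is present in $P$, but the first round of IDUA deletes $w_1f_1$ and breaks it. After three rounds only $w_1f_2$, $w_2f_1$ and $w_3f_3$ remain, and all three conditions hold.

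\section{Conclusion and extensions}\label{sec:conclusion}

\paragraph{Conclusion.}
Each condition in Theorem~\ref{thm:main} is equivalent to $\tau(\tau(x))=x$ for every $x$ with a nonempty list in $P^*$. To see this we need only two facts about the normal form: it has the same stable matchings as $P$, and it has no unattractive pair.

\paragraph{Extensions.}
The proof constructs a stable matching, so it includes the Gale--Shapley existence theorem. It also shows that the order of deletion is irrelevant. If $xy$ is deleted at some stage, then by the proof of Lemma~\ref{lem:delete} one of its members does strictly better than $xy$ in every stable matching. If $xy$ survives, then neither member does, because the last entry on a list in $P^*$ is a partner in one of the stable matchings $\mu_W,\mu_F$ of Appendix~\ref{app:proofs}. So the stable matchings of $P$ determine which of its pairs survive.

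GNY ask whether their result extends to many-to-many markets, where there are several competing notions of stability. Appendix~\ref{app:many} gives an extension for pairwise stability with substitutable choices. We do not treat the other notions.

\appendix
\section*{APPENDIX}

\section{Proofs of the results in the main text}\label{app:proofs}

\begin{lemmaagain}
Deleting any set of unattractive pairs from an instance leaves its set of stable matchings unchanged.
\end{lemmaagain}

\begin{proof}
Let $P$ and $P'$ be the instances before and after the deletion. Take a deleted pair $xy$, with $y$ unattractive to $x$, and let $z$ be the \emph{best} suitor of $x$ in $P$. The pair $xz$ is not deleted, since $x$ has no suitor above $z$ and $z$ has nobody above $x$.

Let $\mu$ be stable in $P$ or in $P'$. In either case $xz$ does not block $\mu$. As $z$ ranks $x$ first, this forces $\mu(x)\succeq_x z\succ_x y$. So a deleted pair neither belongs to $\mu$ nor blocks it, and $\mu$ is a stable matching of both instances.
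\end{proof}

\begin{theoremagain}
For a standard instance $P$, these conditions are equivalent: (a) $P$ has exactly one stable matching; (b) $P^*$ is acyclic; (c) each list in $P^*$ has exactly one entry. The same holds for an arbitrary instance, with ``at most one entry'' in (c).
\end{theoremagain}

\begin{proof}
By Lemma~\ref{lem:delete} we may count stable matchings in $P^*$, and all lists below are those of $P^*$. Let $X$ be the set of participants with nonempty lists. For $x\in X$, let $\tau(x)\in X$ be the first entry on the list of $x$. Since $x$ is a suitor of $\tau(x)$ and no pair is unattractive,
\begin{equation}\label{eq:last}
x \text{ is last on the list of } \tau(x).
\end{equation}
A list has only one last entry, so $\tau$ is injective, and hence a permutation of $X$. Thus
\[
\mu_W=\{w\,\tau(w): w\in W\cap X\}
\qquad\text{and}\qquad
\mu_F=\{f\,\tau(f): f\in F\cap X\}
\]
are matchings. Both are stable, because in each of them nobody on one side can improve. If $P$ is standard, then a stable matching covers everybody, so no list is empty and the two versions of (c) agree.

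\medskip\noindent
\emph{Case 1: $\tau(\tau(x))=x$ for all $x\in X$.}
By \eqref{eq:last} applied to $\tau(x)$, the first entry on the list of $x$ is also the last. This gives (c), and (b) follows because the members of a cycle list two participants each. The pairs in $E^*$ are now disjoint, so any of them that is left out of a matching blocks it. Hence $E^*$ is the only stable matching, and (a) holds.

\medskip\noindent
\emph{Case 2: $\tau(\tau(x))\ne x$ for some $x\in X$.}
One of $\mu_W,\mu_F$ matches $\tau(x)$ with $x$, and the other matches it with $\tau(\tau(x))$. So (a) fails. The orbit $x,\tau(x),\tau(\tau(x)),\dots$ has at least three members. Each of them lists its two distinct neighbours and ranks its successor first. So the orbit is a cycle, and (b) and (c) fail.
\end{proof}

\section{Many-to-many markets}\label{app:many}

We use the choice-function model of \citet{Roth}, \citet{Blair} and \citet{Fleiner}, and the manipulations below are of the kind usual in that literature. \citet{BJNO} prove a related cycle criterion for preferences that have been reduced using two given stable matchings. The reduction here needs no stable matching as input.

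From any $S\subseteq E$, participant $x$ chooses a subset $C_x(S)$ of the pairs in $S$ that contain $x$, and the choice depends only on those pairs. We assume that each $C=C_x$ satisfies
\begin{description}
\item[(S)] if $e\in S\subseteq T$ and $e\in C(T)$, then $e\in C(S)$;
\item[(C)] if $C(T)\subseteq S\subseteq T$, then $C(S)=C(T)$.
\end{description}
These are substitutability and consistency. They pass to $C_W=\bigcup_{w}C_w$ and $C_F=\bigcup_{f}C_f$. Write $S+e$ for $S\cup\{e\}$.

A pair $e\in E\setminus\mu$ \emph{blocks} $\mu\subseteq E$ if $e\in C_W(\mu+e)\cap C_F(\mu+e)$. The set $\mu$ is \emph{pairwise stable} if $C_W(\mu)=C_F(\mu)=\mu$ and no pair blocks it. A pair $e$ is \emph{unattractive} if
\[
e\notin C_F(C_W(E)+e)\qquad\text{or}\qquad e\notin C_W(C_F(E)+e).
\]
IDUA and $P^*$ are defined as before. When everybody chooses just their best pair, these are the notions of Section~\ref{sec:normal}.

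The notion of a cycle has to change. If two workers and two firms have cyclic rankings but each has room for two partners, then nothing is deleted and $E$ is the only stable outcome. We therefore define a \emph{choice cycle} as a circular sequence of distinct participants, with consecutive members forming pairs in $E$, in which each $x$ has its pair with its successor in $C_x(E)$ and its pair with its predecessor outside $C_x(E)$.

\begin{theorem}\label{thm:many}
Under (S) and (C), these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ has exactly one pairwise stable matching.
\item $P^*$ has no choice cycle.
\item $C_W(E^*)=C_F(E^*)=E^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that a round of deletion preserves the pairwise stable matchings. Let $e$ be deleted, say with $e\notin C_F(A+e)$, where $A=C_W(E)$. Put $Z=C_F(A)$. By (C) we have $C_F(Z+e)=C_F(A+e)=Z$, so $e\notin C_F(Z+e)$. No $z\in Z$ is deleted, because $z\in C_F(A)=C_F(A+z)$ and, by (S), $z\in C_W(C_F(E)+z)$.

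Let $\mu$ be pairwise stable before or after the round, and put $T=(\mu\cup Z)+e$. Each $z\in Z\setminus\mu$ lies in $C_W(\mu+z)$ by (S) and does not block $\mu$, so $z\notin C_F(\mu+z)$. By (S), neither these pairs nor $e$ lie in $C_F(T)$. Hence $C_F(T)\subseteq\mu\setminus\{e\}$, and (C) gives $e\notin C_F(\mu+e)$. So $e$ neither belongs to $\mu$ nor blocks it, and $\mu$ is pairwise stable in both instances.

Now work in $P^*$, with $A=C_W(E^*)$ and $B=C_F(E^*)$. No pair is unattractive, so
\begin{equation}\label{eq:stop}
e\in C_F(A+e)\cap C_W(B+e)\qquad\text{for all } e\in E^*.
\end{equation}
In particular $C_F(A)=A$. By (C), $C_W(S)=A$ whenever $A\subseteq S\subseteq E^*$. Hence $A$ is pairwise stable, and by symmetry so is $B$.

\medskip\noindent
\emph{Case 1: $A=B$.}
By \eqref{eq:stop} and (C), every $e\in E^*$ lies in $C_F(B+e)=B$. This gives (c), and hence (b). By (S), any pair left out of a set $\mu\subseteq E^*$ blocks it, so (a) holds.

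\medskip\noindent
\emph{Case 2: $A\ne B$.}
Then (a) and (c) fail. Direct the pairs of $A\setminus B$ from worker to firm, and those of $B\setminus A$ from firm to worker. Each arc is chosen from $E^*$ by its tail and rejected by its head.

Suppose that some arc enters a firm $f$ and none leaves it. Then $C_f(E^*)$ is a proper subset of the pairs of $A$ that contain $f$. By (C), $C_f(A)=C_f(E^*)$, which contradicts $C_F(A)=A$. The same reasoning applies to workers. So we can follow arcs until a participant repeats. This yields a choice cycle, and (b) fails.
\end{proof}

\end{document}
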